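\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1}}
\newcommand{\dd}{\partial}

\begin{document}

\title{On the decay of electric potentials for distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi_0,\ldots,\phi_{D-1}$ be the Biggs potentials of a distance-regular graph of valency $k\geq3$. Koolen, Markowsky and Park proved that $\phi_2+\cdots+\phi_{D-1}\leq\phi_1$. We prove that $\phi_{m+1}+\cdots+\phi_{D-1}\leq m\phi_m$ for every $m\geq1$. We deduce that, for all large $k$, the ratio of the largest to the smallest resistance is less than $1+\frac{2}{k-2}$, and we find the extremal graphs. We also determine every possible limiting behavior of this ratio, to order $1/k$, for diameter at least three.
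\end{abstract}

\section{Introduction}

Let $G$ be a distance-regular graph with valency $k\geq3$ and diameter $D$, and let $d_j$ be the electric resistance between two vertices at distance $j$. Biggs \cite{biggs} showed that $d_j$ is proportional to $\phi_0+\cdots+\phi_{j-1}$, where the potentials $\phi_i$ depend only on the intersection array. His conjecture that $d_D\leq(1+\frac{94}{101})d_1$ was proved in \cite{mk}. Koolen, Markowsky and Park then obtained the following as the main result of \cite{kmp}.

\begin{theorem}[\cite{kmp}]\label{old}
We have $\phi_2+\cdots+\phi_{D-1}\leq\phi_1$, with equality exactly for the dodecahedron.
\end{theorem}

They deduced that $d_D<(1+\frac6k)d_1$ when $D\geq3$. For the later potentials they proved the weaker estimate $\phi_{m+1}+\cdots+\phi_{D-1}<(3m+3)\phi_m$, and conjectured that $3m+3$ could be replaced by a constant. Koolen and Markowsky \cite{km} subsequently refuted that conjecture, and determined the best constant that can take the place of $6$. Because of a graph of valency four, this constant is at least $166/47>3.5$.

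Our main result extends Theorem \ref{old} to the whole sequence of potentials.

\begin{theorem}\label{main}
Let $G$ be a distance-regular graph with valency $k\geq3$ and diameter $D$. For $1\leq m\leq D-1$,
\[
\phi_{m+1}+\cdots+\phi_{D-1}\leq m\,\phi_m,
\]
with equality if and only if $m=1$ and $G$ is the dodecahedron. Equivalently,
\[
d_D-d_1\ \geq\ 2(d_D-d_2)\ >\ 3(d_D-d_3)\ >\ \cdots\ >\ (D-1)(d_D-d_{D-1}).
\]
\end{theorem}

The case $m=1$ is Theorem \ref{old}. We prove all the others, without using any classification of graphs of small valency. The case $m=2$ leads to the sharp bound on $d_D/d_1$ for large valency.

\begin{theorem}\label{sharp}
There is a $k_0$ such that every distance-regular graph of valency $k\geq k_0$ satisfies, with $q=k/2$,
\[
\frac{d_D}{d_1}\leq 1+\frac{2}{k-2}\Big(1-\frac{11}{q^5+2q^4+2q^3+2q^2+2q+2}\Big).
\]
Equality holds exactly for the flag graphs of generalized hexagons of order $(q,q)$.
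\end{theorem}

Such hexagons exist for every prime power $q$. We show in addition that the limit points of $k(d_D/d_1-1)$, as $k\to\infty$ with $D\geq3$, are precisely $2,\frac32,\frac43,\frac54,\ldots$ and $1$ (Theorem \ref{limits}).

Sections \ref{drg} and \ref{res} collect what we need about distance-regular graphs and their potentials. Section \ref{results} derives a two-sided estimate from Theorem \ref{main} and discusses the factor $m$. Theorem \ref{main} is proved in Section \ref{proof}, and graphs of large valency are treated in Section \ref{large}. Section \ref{conc} lists what remains open.

\section{Distance-regular graphs}\label{drg}

Our general reference is \cite{bcn}. Graphs are finite, simple and connected, and $\dd$ denotes the path distance. For vertices $x,y$ put
\begin{align*}
C(x,y)&=\{w\sim x:\dd(w,y)=\dd(x,y)-1\},\\
B(x,y)&=\{w\sim x:\dd(w,y)=\dd(x,y)+1\}.
\end{align*}
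Both are sets of neighbors of the \emph{first} argument. A graph is \emph{distance-regular} if $c_i=|C(x,y)|$ and $b_i=|B(x,y)|$ depend only on $i=\dd(x,y)$. Throughout, $G$ is such a graph, with $n$ vertices, diameter $D$ and valency $k=b_0\geq3$. We write $a_i=k-b_i-c_i$, and $k_i$ for the number of vertices at distance $i$ from a given vertex.

Every geodesic extends to one of length $D$. If $v$ lies on a geodesic from $x$ to $y$, then
\[
C(x,v)\subseteq C(x,y),\qquad B(x,y)\subseteq B(x,v),\qquad C(v,y)\subseteq B(v,x).
\]
We use these inclusions without comment, often to conclude that two sets of the same size are equal. We also need the following facts.

\begin{itemize}
\item[(P1)] The $b_i$ are nonincreasing, the $c_i$ are nondecreasing, and $b_i\geq c_j$ if $i+j\leq D$ \cite[Proposition 4.1.6]{bcn}.
\item[(P2)] If $c_i>c_{i-1}$, then $c_i\geq c_j+c_{i-j}$ for $0<j<i$ \cite[Proposition 1]{koolen}.
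\item[(P3)] If $2\leq i\leq i+j\leq D-1$ and $(c_{i-1},b_{i-1})\neq(c_i,b_i)=(c_{i+j},b_{i+j})$, then $j\leq i-1$ (Ivanov's bound; see \cite[Section 5.9]{bcn}).
\item[(P4)] For each $\varepsilon>0$, all but finitely many $G$ with $D\geq3$ and $c_2\geq\varepsilon k$ are bipartite of diameter $3$, antipodal of diameter $3$, or both bipartite and antipodal of diameter $4$ \cite{kpnote}.
\end{itemize}

Property (P4) is not used in the proof of Theorem \ref{main}. Matching $b_j$ with $c_{i+p-j}$ in (P1) gives
\begin{equation}\label{prod}
\frac{b_i\cdots b_p}{c_i\cdots c_p}\geq1\qquad\text{if } i+p\leq D.
\end{equation}
If $D\geq2$, two nonadjacent neighbors of a vertex show that $2(a_1+1)-(c_2-1)\leq k$, that is,
\begin{equation}\label{b1}
2b_1+c_2\geq k+1.
\end{equation}
So if $D\geq3$, then $3b_1\geq k+1$, and in particular $b_1>c_1$. Applying (P3) to the least $i$ with $(c_i,b_i)=(c_r,b_r)$, we see that
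\begin{equation}\label{noflat}
b_r=c_r=b_{2r}=c_{2r}\quad\text{is impossible when } 2\leq 2r\leq D-1.
\end{equation}

\section{Electric resistance and the potentials}\label{res}

Regard each edge of $G$ as a unit resistor. For $0\leq i\leq D-1$, the \emph{Biggs potential} $\phi_i$ is
\begin{equation}\label{explicit}
\phi_i=\frac{k(k_{i+1}+\cdots+k_D)}{k_ib_i}
=k\Big(\frac1{c_{i+1}}+\frac{b_{i+1}}{c_{i+1}c_{i+2}}+\cdots+\frac{b_{i+1}\cdots b_{D-1}}{c_{i+1}\cdots c_D}\Big),
\end{equation}
and we set $\phi_D=0$. The sequence is strictly decreasing, with $\phi_0=n-1$, $\phi_{D-1}\geq1$ and
\begin{equation}\label{rec}
c_i\phi_{i-1}=k+b_i\phi_i\qquad(1\leq i\leq D).
\end{equation}
Moreover $d_j=\frac{2}{nk}(\phi_0+\cdots+\phi_{j-1})$. For all this see \cite{biggs,kmp}. We write
\[
T_m=\phi_{m+1}+\cdots+\phi_{D-1}.
\]
Then $d_D/d_1=1+T_0/\phi_0$ and $d_D-d_m=\frac2{nk}(\phi_m+T_m)$. The latter shows that the two forms of Theorem \ref{main} are equivalent.

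The proof of Theorem \ref{old} in \cite{kmp} pairs an early potential with a late one on a range where $b_i=c_i$. The next lemma is a weighted and truncated form of that idea, valid on any range.

\begin{lemma}\label{pair}
Let $1\leq i\leq p\leq M\leq D$ and $p'=M+i-1-p$. Then
\[
\phi_{i-1}-\phi_M\ \geq\ \frac{b_i\cdots b_p}{c_i\cdots c_p}(\phi_p-\phi_M)+\frac{c_{p'+1}}{c_i}(\phi_{p'}-\phi_M).
\]
In particular, $\phi_{i-1}+\phi_M\geq\phi_p+\phi_{p'}$ if $i+p\leq D$.
\end{lemma}

\begin{proof}
For $j\leq M$ put $\xi_j=\phi_j-\phi_M$ and $s_j=k+(b_j-c_j)\phi_M$. By \eqref{rec}, $c_j\xi_{j-1}=s_j+b_j\xi_j$. The $s_j$ are nonincreasing, and they are positive because $s_M=c_M\xi_{M-1}$. Hence
\[
t(j,l)=\frac{b_j\cdots b_{j+l-1}}{c_{j+1}\cdots c_{j+l}}\,s_{j+l}\qquad(j+l\leq M)
\]
is nonincreasing in $j$. Iterating the recurrence, and using $\xi_M=0$, we get
\[
\xi_{i-1}=\frac{b_i\cdots b_p}{c_i\cdots c_p}\,\xi_p+\frac1{c_i}\sum_{l=0}^{p-i}t(i,l),
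\qquad c_{p'+1}\xi_{p'}=\sum_{l=0}^{p-i}t(p'+1,l).
\]
Since $p'+1\geq i$, the first claim follows. The second then follows from \eqref{prod}.
\end{proof}

\section{Results on the sums $T_m$}\label{results}

For fixed $m$, Theorem \ref{main} allows us to find $T_m/\phi_m$ up to a constant factor in every distance-regular graph.

\begin{theorem}\label{order}
For $0\leq m\leq D-2$,
\[
\frac{c_{m+1}}{2k}<\frac{T_m}{\phi_m}<(m+2)(2m+3)\frac{c_{m+1}}{k}.
\]
\end{theorem}

For $m=0$ the upper bound is the $6/k$ of \cite{kmp}. For $m=1$ it reads
\begin{equation}\label{fifteen}
\phi_2+\cdots+\phi_{D-1}<\frac{15c_2}{k}\,\phi_1,
\end{equation}
which is stronger than Theorem \ref{old} whenever $k\geq15c_2$. The proof counts geodesics across a cut, a method used for edge-transitive graphs in \cite{bs} and for distance-regular graphs in \cite{ps}.

\begin{proof}
Put $i=m+1$. Since $\phi_i\geq1$, \eqref{rec} gives $c_i\phi_{i-1}<2k\phi_i$, and the lower bound follows. By Theorem \ref{main}, $T_m=\phi_i+T_i\leq(m+2)\phi_i$. It therefore remains to show that
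\begin{equation}\label{step}
k\phi_i<(2i+1)c_i\phi_{i-1}.
\end{equation}
Let $S$ be a ball of radius $i$, so that $k_ib_i$ edges leave $S$. Let $P_l$ count the pairs $(x,y)$ with $x\in S$, $y\notin S$ and $\dd(x,y)=l$. Choose a directed geodesic of length $l\leq D$ uniformly at random. By distance-regularity, its ends are uniform among the $nk_l$ ordered pairs at distance $l$, and each of its steps is uniform among the $nk$ directed edges. A path from $S$ to its complement has a step leaving $S$, so
\[
P_l\leq lk_l\,k_ib_i/k.
\]

If $D\geq2i+1$, take $l=2i+1$. Then $P_l=|S|k_l>k_ik_l$, so $k<(2i+1)b_i$, and \eqref{step} follows from \eqref{rec}. If $D\leq2i$, summing over $l$ gives $|S|(n-|S|)\leq Dnk_ib_i/k$. By \eqref{explicit} and \eqref{rec},
\[
\phi_i\leq\frac{Dn}{|S|}<D\Big(1+\frac{n-|S|}{k_i}\Big)=D\Big(1+\frac{b_i\phi_i}{k}\Big)=\frac{Dc_i\phi_{i-1}}{k},
\]
and \eqref{step} holds again.
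\end{proof}

We turn to the factor $m$. Let $K_m$ be the supremum of $T_m/\phi_m$ over all $G$ with $D>m$. Thus $K_1=1$, and Theorem \ref{main} gives $K_m\leq m$. Part (i) below is a quantitative form of the fact, due to \cite{km}, that $K_m$ is unbounded.

\begin{proposition}\label{lower}
{\rm(i)} $\liminf_{m\to\infty}K_m/m\geq\frac14\log3>0.27$.

{\rm(ii)} If there are infinitely many triangle-free strongly regular graphs other than the complete bipartite ones, then $K_2=2$.
\end{proposition}

\begin{proof}
(i) Take the $D$-cube with $D=\lceil3m/2\rceil$, so that $k=D$, $c_i=i$ and $b_i=D-i$. For $i\geq m$ the terms of \eqref{explicit} are dominated by a fixed geometric series. So if $i/D\to y\in[\frac23,1]$, then $\phi_i\to\sum_{l\geq0}(1-y)^l/y^{l+1}=1/(2y-1)$. Hence $\phi_m\to3$ and $T_m/D\to\int_{2/3}^1\frac{dy}{2y-1}=\frac12\log3$.

(ii) The bipartite double of such a graph is distance-regular, with intersection array $(k,k-1,k-c_2,c_2,1;\,1,c_2,k-c_2,k-1,k)$. Along an infinite family $k\to\infty$, and $c_2/k\to0$ by (P4). By \eqref{rec}, each of $\phi_2,\phi_3,\phi_4$ then tends to $1$.
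\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

It is convenient to put $r=m+1$. The potentials decay slowly only where $b_i$ and $c_i$ are close, so the difficult situation is
\begin{equation}\label{H}
r\geq3,\qquad D\geq3r-1,\qquad b_r<2c_r.
\end{equation}
We first show that in this situation $c_i$ must increase at some index between $2r$ and $3r-2$. The two lemmas below compare the sets $B$ and $C$ along geodesics, as in the proofs of (P2) and (P3). For $c_r>1$ the first is also a consequence of \cite{bhk}; we give a direct proof.

\begin{lemma}\label{flat}
If \eqref{H} holds, then $c_{2r}>c_r$.
\end{lemma}

\begin{proof}
Suppose that $c_r=c_{2r}=c$. We show that $b_r=b_{2r}=c$, contrary to \eqref{noflat}.

Let $\dd(x,y)=r$. The set $B(y,x)$ is the union of the sets $C(y,z)$ over all $z$ with $\dd(y,z)=2r-1$ and $\dd(x,z)=3r-1$. Let $z,z'$ be two such vertices. We construct a path $y=y_0,y_1,\ldots,y_r$ which begins both a geodesic to $z$ and a geodesic to $z'$. Given $y_i$ with $i<r$, the sets $C(y_i,z)$ and $C(y_i,z')$ have size $c$ and lie in $B(y_i,x)$, which has size less than $2c$. So they have a common element $y_{i+1}$. Now $C(y,z)=C(y,y_r)=C(y,z')$. Hence $b_r=c$, and $b_{2r-1}=c$ by (P1).

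Suppose that $b_{2r}<c$. Let $\dd(x,y)=2r$, let $v$ be the midpoint of a geodesic from $x$ to $y$, and choose $x'\in B(x,v)\setminus B(x,y)$. Since $x'\notin C(x,v)=C(x,y)$, we have $\dd(x',y)=2r$. For every $y'\in C(y,v)$ we have $B(x,y')=B(x,v)$, and so
\[
\dd(x',y')=2r,\qquad C(x',y')=C(x',v).
\]
The sets $C(x',v)$ and $C(x',y)$ have size $c$, and $x$ lies only in the first. So there is a $w\in C(x',y)\setminus C(x',v)$. Then $\dd(w,y)=2r-1$, while $\dd(w,y')\geq2r$ for all $y'\in C(y,v)$. Thus $C(y,v)\subseteq B(y,w)$, and both sets have size $c$. It follows that $B(y,x')\subseteq B(y,w)=C(y,v)$. But $B(y,x')$ is nonempty and its elements are at distance $2r+1$ from $x'$, a contradiction.
\end{proof}

The next lemma says that a small increase of $c_i$ is soon followed by another increase.

\begin{lemma}\label{jump}
Assume \eqref{H}. Let $r\leq q\leq2r-2$, and suppose that $\gamma=c_{q+1}-c_q>0$ and $c_{q+r-1}=c_{q+1}$. Then
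\[
c_{q+r}>c_{q+r-1}\qquad\text{and}\qquad\gamma b_r\geq(c_r-\gamma)^2.
\]
\end{lemma}

\begin{proof}
By (P1), $c_{q+1}\leq b_r<2c_r$ and $c_r\leq b_q$. Hence $\gamma<c_r\leq b_q<2c_r$. When $\dd(x,y)=q$ and $x'$ is a neighbor of $x$ outside $C(x,y)$, define
\[
W(x,y;x')=\{y'\in B(y,x):x'\in C(x,y')\}.
\]
For fixed $x$ and $y$, each $y'\in B(y,x)$ lies in exactly $\gamma$ of these sets, so
\begin{equation}\label{sumW}
\sum_{x'}|W(x,y;x')|=\gamma b_q.
\end{equation}
Put $\nu=b_q$ if $c_{q+r}=c_{q+1}$, and $\nu=c_r-\gamma$ otherwise.

\medskip
\emph{Step 1: every nonempty set $W=W(x,y;x')$ has at least $\nu$ elements.}
For $y'\in B(y,x)$, extend a geodesic $x,\ldots,y,y'$ to a vertex $z$ with $\dd(y,z)=r$ and $\dd(x,z)=q+r$.

Suppose that $c_{q+r}=c_{q+1}$. Then $C(x,w)=C(x,z)=C(x,y')$ for all $w\in C(y,z)$. So every nonempty fiber of the map $w\mapsto C(x,w)$ on $B(y,x)$ has at least $c_r>b_q/2$ elements. The map is therefore constant, and $W=B(y,x)$.

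Otherwise, take $y'\in W$. There is a geodesic from $x$ to $z$ through $x'$ and $y'$. Let $v$ be its vertex at distance $r$ from $x$, so that $\dd(v,z)=q$. The sets $C(x,v)$ and $C(x,y)$ lie in $C(x,y')$, and $c_r+c_q>c_{q+1}$, so they share a vertex $u$. Both $v$ and $y$ lie on geodesics from $u$ to $z$. Hence $C(z,v)$ and $C(z,y)$ lie in $C(z,u)$, and their intersection $Z$ satisfies
\[
|Z|\geq c_q+c_r-c_{q+r-1}=c_r-\gamma.
\]
Let $z'\in Z$ and $w\in C(y,z')$. Then $\dd(x,z')=q+r-1$ and $\dd(x,w)=q+1$, and both $v$ and $w$ lie on geodesics from $x$ to $z'$. So $x'\in C(x,v)\subseteq C(x,z')=C(x,w)$, and $w\in W$. Each $z'$ yields $c_{r-1}$ vertices $w$. Each such $w$ arises from at most $|C(z,w)|=c_{r-1}$ vertices $z'$. Thus $|W|\geq|Z|\geq\nu$.

\medskip
\emph{Step 2: $\nu^2\leq\gamma b_q$.}
By \eqref{sumW} there is a nonempty set $W=W(x,y;x')$. If $\dd(x',y)=q+1$, then $W\subseteq C(y,x')\setminus C(y,x)$, so $\nu\leq\gamma$. As $\nu\leq b_q$, the claim follows.

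Otherwise $\dd(x',y)=q$. For $y'\in W$, the adjacent vertices $y$ and $y'$ are both at distance $q$ from $x'$. The sets $B(x',y')$ and $B(x',y)$ have the same size, and $x$ lies only in the first. Therefore
\[
W(y,x';y')=B(x',y)\setminus B(x',y')
\]
is nonempty. By Step 1, there are at least $\nu$ choices of $y'\in W$, and each of these sets has at least $\nu$ elements. Now \eqref{sumW}, applied to the pair $(y,x')$, gives $\nu^2\leq\gamma b_q$.

\medskip
Since $\gamma<b_q$, Step 2 rules out $\nu=b_q$. So $c_{q+r}>c_{q+1}$ and $(c_r-\gamma)^2\leq\gamma b_q\leq\gamma b_r$.
\end{proof}

\begin{proposition}\label{N}
Assume \eqref{H}. There is a least $N\geq2r$ with $c_N>c_{N-1}$, and
\[
N\leq3r-2,\qquad c_N\geq c_r+c_{N-r}\geq2c_r,\qquad D\leq N+r-1.
\]
If $N=3r-2$, then $\gamma=c_{2r-1}-c_{2r-2}$ is positive and $\gamma b_r\geq(c_r-\gamma)^2$.
\end{proposition}

\begin{proof}
If $c_{2r-1}=c_r$, then $N=2r\leq3r-3$ by Lemma \ref{flat}. Otherwise let $q\leq2r-2$ be maximal with $c_{q+1}>c_q$. Then $q\geq r$ and $c_{q+1}=c_{2r-1}$. If $c_{q+r-1}>c_{q+1}$, then $N\leq q+r-1\leq3r-3$. If not, Lemma \ref{jump} gives $N=q+r\leq3r-2$. In that case $N=3r-2$ means $q=2r-2$, and the lemma gives the last assertion. The bound on $c_N$ is (P2). It shows that $c_N>b_r$, so $N+r>D$ by (P1).
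\end{proof}

We can now prove Theorem \ref{main}. In view of Theorem \ref{old}, we must show that
\begin{equation}\label{goal}
T<(r-1)\Phi,\qquad\text{where }\Phi=\phi_{r-1},\quad T=\phi_r+\cdots+\phi_{D-1},
\end{equation}
for $3\leq r\leq D$. We use downward induction on $r$. The starting value $r=D$ is included in Case 1.

\case{1}: $D\leq3r-2$.

If $D\leq2r-1$, then $T$ has at most $r-1$ terms, each less than $\Phi$. So let $D\geq2r$. Lemma \ref{pair}, with $i=r$ and $M=D$, gives
\begin{equation}\label{plain}
\Phi\geq\phi_p+\phi_{D+r-1-p}\qquad(r\leq p\leq D-r).
\end{equation}
These $D-2r+1$ pairs are disjoint. They leave $3r-2-D$ terms of $T$, each less than $\Phi$. Hence $T\leq(r-1)\Phi$, and equality requires $D=3r-2$ and equality throughout \eqref{plain}.

Suppose that this happens. By Lemma \ref{pair}, equality for $p=r$ forces $b_r=c_r=c_D$; call this value $c$. Then $b_{r+1}=c$ by (P1). Now \eqref{rec} gives $\Phi-\phi_{r+1}=2k/c$ and $\phi_{D-2}=(1+b_{D-1}/c)k/c$. So equality for $p=r+1$ forces $b_{D-1}=c$. As $D-1\geq2r$, this contradicts \eqref{noflat}. \hfill$\triangle$

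\case{2}: $D\geq3r-1$, $b_r\geq2c_r$.

By induction and \eqref{rec}, $T<(r+1)\phi_r<\frac{r+1}2\Phi\leq(r-1)\Phi$. \hfill$\triangle$

\medskip
In the remaining cases \eqref{H} holds, and $N$ is as in Proposition \ref{N}.

\case{3}: $N\leq3r-3$.

Put $M=3r-4$ and $\chi=\phi_M$. For $i\in\{r,r+1\}$ we have $b_i\geq c_i$ by (P1), and
$k=c_{M+1}\chi-b_{M+1}\phi_{M+1}>(c_N-b_i)\chi$. Therefore
\begin{equation}\label{drop}
c_i(\phi_{i-1}-\phi_i)=k+(b_i-c_i)\phi_i\geq k+(b_i-c_i)\chi>(c_N-c_i)\chi.
\end{equation}
Since $c_N\geq2c_r$, this gives
\begin{equation}\label{first}
\Phi>\phi_r+\chi.
\end{equation}

Suppose first that $D\geq3r$. Then $N\geq2r+1$, so $c_N\geq c_r+c_{r+1}$. By \eqref{drop},
\[
\Phi-\phi_{r+1}>\Big(\frac{c_{r+1}}{c_r}+\frac{c_r}{c_{r+1}}\Big)\chi\geq2\chi.
\]
For $r+2\leq p\leq2r-2$, Lemma \ref{pair} with $i=r+2$ gives $\phi_{r+1}+\chi\geq\phi_p+\phi_{4r-3-p}$. This also holds trivially for $p=r+1$. Thus
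\[
\Phi>\phi_p+\phi_{4r-3-p}+\chi\qquad(r+1\leq p\leq2r-2).
\]
Adding these inequalities to \eqref{first}, we get
\[
(r-1)\Phi>\phi_r+\cdots+\phi_M+(r-1)\chi.
\]
As $D\leq4r-4$, at most $r-1$ terms of $T$ follow $\phi_M$. So the right side is at least $T$.

Now suppose that $D=3r-1$. Apply Lemma \ref{pair} with $i=r$, $p=r+1$ and with $D$ in place of $M$. Since $c_{3r-2}\geq2c_r$, we obtain
\[
\Phi\geq\phi_{r+1}+2\phi_{3r-3}>\phi_{r+1}+\phi_{3r-3}+\phi_{3r-2}.
\]
For $r+2\leq p\leq2r-2$, \eqref{first} and Lemma \ref{pair} with $i=r+1$ and $M=3r-4$ give
\[
\Phi>\phi_r+\chi\geq\phi_p+\phi_{4r-4-p}>\phi_p+\phi_{4r-3-p}.
\]
Together with \eqref{first} we have $r-1$ inequalities, and their sum is \eqref{goal}. \hfill$\triangle$

\case{4}: $N=3r-2$.

Here $3r-1\leq D\leq4r-3$. Put $\rho=b_r/c_r$, $\sigma=c_{2r-1}/c_r$ and $g=\gamma/c_r>0$. By (P1) and Proposition \ref{N}, we have $1+g\leq\sigma\leq\rho$ and $g\rho\geq(1-g)^2$. It follows that
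\[
g\rho\geq\tfrac49,\qquad\rho\geq\tfrac43,\qquad\rho+\sigma\geq\tfrac83.
\]
Indeed, this is clear if $g\geq\frac13$. If $g<\frac13$, then $g\rho>\frac49$, so $\rho>\frac43$, and $\rho+\sigma\geq\frac1g-1+2g>\frac83$.

Put $e_p=\frac{b_r\cdots b_p}{c_r\cdots c_p}$. Pair the indices $r,\ldots,D-1$ by the rule $p+p'=D+r-1$, with $p\leq p'$. Then $p'\geq2r-1$, and Lemma \ref{pair} gives
\begin{equation}\label{weighted}
\Phi\geq e_p\phi_p+\frac{c_{p'+1}}{c_r}\phi_{p'}.
\end{equation}
The last coefficient is at least $\sigma$, and it is at least $2$ if $p'\geq3r-3$. If $p\leq D-r-1$, then $e_p\geq\rho$ by \eqref{prod}. Since $\rho\geq\sigma$ and $\phi_p\geq\phi_{p'}$, we get
\begin{equation}\label{threequarters}
\phi_p+\phi_{p'}\leq\frac{2\Phi}{\rho+\sigma}\leq\frac34\Phi\qquad(p\leq D-r-1).
\end{equation}

If $D=3r-1$, this applies to $r-1$ pairs. The remaining term $\phi_{2r-1}$ is less than $\Phi/2$ by \eqref{weighted}, because $e_{2r-1}\geq1$ and $\sigma>1$. So $T<\frac34(r-1)\Phi+\frac12\Phi\leq(r-1)\Phi$.

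Let $D\geq3r$. Now \eqref{threequarters} applies to every pair, including a middle term with $p=p'$. Also $b_{r+1}\geq c_{2r-1}$ and $c_{r+1}\leq c_{2r-2}$. So for $r+1\leq p\leq D-r-2$, \eqref{prod} gives
\begin{equation}\label{sixteen}
e_p\geq e_{r+1}\geq\frac{\rho\sigma}{\sigma-g}\geq\frac{\rho^2}{\rho-g}\geq\frac{\rho^3}{\rho^2-4/9}\geq\frac{16}9.
\end{equation}
The last step holds because $\rho^3/(\rho^2-4/9)$ is increasing for $\rho\geq\frac43$.

Suppose that $r\geq4$, and put $h=D-3r+2\leq r-1$. For $r+1\leq p\leq r+h$ we have $p\leq D-r-2$ and $p'\geq3r-3>p$. By \eqref{weighted} and \eqref{sixteen}, each of these $h$ pairs has sum at most $\frac9{16}\Phi$. Hence
\[
\frac T\Phi\leq\frac38(D-r)-\frac3{16}h=\frac34(r-1)+\frac3{16}h\leq\frac{15}{16}(r-1).
\]

There remains $r=3$, $D=9$. As above, $\phi_3+\phi_8\leq\frac34\Phi$ and $\phi_4+\phi_7\leq\frac9{16}\Phi$. In particular $\phi_5<\frac9{16}\Phi$. By \eqref{weighted}, $\frac43\phi_5+2\phi_6\leq\Phi$, so $\phi_5+\phi_6\leq\frac12\Phi+\frac13\phi_5<\frac{11}{16}\Phi$. The three bounds add up to $T<2\Phi$. \hfill$\triangle$

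\medskip
This establishes \eqref{goal} in all cases, and Theorem \ref{main} follows. \qed

\section{The case of large valency}\label{large}

Define
\[
\Lambda(G)=k\Big(\frac{d_D}{d_1}-1\Big)=\frac{kT_0}{n-1}=\frac{k(\phi_1+T_1)}{k+b_1\phi_1}.
\]

\begin{theorem}\label{limits}
A real number is the limit of $\Lambda$ along some sequence of distance-regular graphs with $D\geq3$ and $k\to\infty$ if and only if it is $1$, or $1+\frac1t$ for a positive integer $t$.
\end{theorem}

\begin{proof}
Take such a sequence. Passing to subsequences freely, we may assume that $c_2/k\to\mu$ and $a_1/k\to\lambda$. Since $b_1>k/3$, we have $\lambda\leq\frac23$.

\case{1}: $\mu=0$.

By \eqref{fifteen}, $T_1/\phi_1\to0$. Also $\phi_1\geq k/c_2\to\infty$. Hence $\Lambda\to1/(1-\lambda)$, which is $1$ if $\lambda=0$.

If $\lambda>0$ we use the usual claw count. In the graph induced on the neighbors of a vertex, the closed neighborhoods of $j$ pairwise nonadjacent vertices cover at least $j(a_1+1)-\binom j2c_2$ of the $k$ vertices. So, far enough along the sequence, this graph has no independent set of size $\lfloor1/\lambda\rfloor+1$. We may thus assume that it has a maximal independent set of a fixed size $j\leq1/\lambda$. Maximality gives
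\begin{equation}\label{cover}
j(a_1+1)\geq k.
\end{equation}
Therefore $\lambda=1/j$ with $j\geq2$, and $\Lambda\to1+\frac1{j-1}$.

\case{2}: $\mu>0$.

By (P4) we may assume that the graphs are all of one of three types.

If they are bipartite with $D=3$, then $T_0=2k/c_2$ and $n-1=1+2k(k-1)/c_2$. So $\Lambda\to1$.

If they are antipodal but not bipartite, with $D=3$, the intersection array is $(k,(t-1)c_2,1;\,1,c_2,k)$ and $n=t(k+1)$. The integer $t\geq2$ is bounded, so we may take it to be fixed. The roots of $x^2-(a_1-c_2)x-k$ are eigenvalues different from $\pm k$. By Godsil's bound \cite[Theorem 5.3.2]{bcn}, the multiplicity $f$ of such an eigenvalue $\theta$ satisfies $k\leq\frac12(f-1)(f+2)$. Since $f\theta^2\leq nk$, both roots are $o(k)$, and so is their sum $a_1-c_2$. From $k=1+a_1+(t-1)c_2$ we get $\mu=1/t$. Finally $\phi_2=1$ and $\phi_1=(k+1)/c_2\to t$, so $\Lambda\to1+\frac1t$.

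If they are bipartite and antipodal with $D=4$, the intersection array is $(k,k-1,k-c_2,1;\,1,c_2,k-1,k)$. Here $s=k/c_2=k_4+1\geq2$ is an integer, which we may take to be fixed, and $n=2sk$. We find $\phi_3=1$, $\phi_2\to1$ and $\phi_1=s+(s-1)\phi_2\to2s-1$. So $\Lambda\to1+\frac1{2s}$.

\medskip
Conversely, Case 1 shows that all the stated limits occur. The cubes give $1$, the flag graphs of projective planes give $2$, and for $t\geq2$ the Hamming graphs $H(t+1,q)$ with $q\to\infty$ give $1+\frac1t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For large $k$ the asserted bound exceeds $1+\frac2k$, so we need only consider graphs with $\Lambda\geq2$. If $D=1$ then $\Lambda=0$. If $D=2$ then $\phi_1=k/c_2$, and $\Lambda=k/(b_1+c_2)<2$ by \eqref{b1}. So let $D\geq3$.

In the preceding proof, a limit above $\frac32$ arises only in Case 1 with $j=2$. In view of \eqref{cover}, every graph with $\Lambda\geq2$ and $k$ sufficiently large therefore has $a_1\geq\frac k2-1$ and $c_2<\frac k3$.

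By \cite[Theorem 11]{kp}, a distance-regular graph with $D\geq3$ and $a_1\geq\frac k2-1$ is a polygon, the line graph of a Moore graph, the Johnson graph $J(7,3)$, the halved $7$-cube, a Taylor graph, or the flag graph of a generalized $D$-gon of order $(q,q)$. The first four types have bounded valency, since a noncomplete Moore graph has valency at most $57$ \cite[Section 6.7]{bcn}. A Taylor graph has $c_2=b_1>k/3$. So $G$ is of the last type, and $D\in\{3,4,6\}$ by the Feit--Higman theorem \cite[Theorem 6.5.1]{bcn}.

This flag graph has intersection array $(2q,q,\ldots,q;\,1,\ldots,1,2)$ and $n=(q+1)(q^D-1)/(q-1)$. Thus $\phi_{D-1}=q$, and $\phi_{i-1}=2q+q\phi_i$ for $1\leq i\leq D-1$. Summing over $i$ gives $(q-1)T_0=\phi_0-(2D-1)q$, that is,
\[
\frac{d_D}{d_1}=1+\frac2{k-2}\Big(1-\frac{(2D-1)q}{n-1}\Big).
\]
This is strictly largest for $D=6$, where it equals the stated bound.
\end{proof}

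\section{Concluding remarks}\label{conc}

We have not determined $K_m$ for $m\geq2$. Theorem \ref{main} and Proposition \ref{lower} place it between $0.27m$ and $m$ for large $m$. For $m=2$, any constant smaller than ours would imply that there are only finitely many triangle-free strongly regular graphs besides the complete bipartite ones. To our knowledge that question is open.

We have also not computed a value of $k_0$ in Theorem \ref{sharp}. The bound is attained at $k=4$ by the flag graph of the generalized hexagon of order $(2,2)$, which has $\Lambda=166/47$. It is natural to ask whether the theorem holds for every $k\geq3$.

\end{document}
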